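\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\UUU}{{\mathcal U}}

\begin{document}

\title[A short proof of the Collet-Eckmann dichotomy]
{Statistical properties of unimodal maps: a short proof of the
Collet-Eckmann dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Avila and Moreira proved that in non-trivial analytic families, and in generic
smooth families, of $S$-unimodal maps, almost every parameter is regular or is
Collet-Eckmann with slow recurrence of the critical orbit. We give a short
derivation of their theorems from the regular or stochastic theory. The
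statistical analysis is reduced to one distortion estimate, one covering
argument and one telescoping inequality.
\end{abstract}

\maketitle

\section{Introduction}

A family of dynamical systems may contain members whose orbits have no
reasonable statistics, and yet a member chosen at random may be perfectly
understood. Following Kolmogorov, one calls a property typical if it holds for
Lebesgue almost every parameter in a generic family. Palis \cite{Pa} conjectured
that, in this sense, a typical system is described by finitely many physical
measures, which are stable under noise.

For unimodal maps with negative Schwarzian derivative and a quadratic critical
point, the conjecture was established by Avila and Moreira \cite{AM2}. They
showed that a typical map either has an attracting cycle, or expands
exponentially along a slowly recurrent critical orbit. The purpose of this paper
is to give a simpler proof of their result.

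\subsection{The quadratic family}

Jakobson \cite{J} found a positive measure set of quadratic maps which are
stochastic, that is, have an absolutely continuous invariant probability.
Lyubich \cite{L2}, \cite{L3} proved that almost every quadratic map is regular
or stochastic. The invariant measure comes from the criterion of Nowicki and van
Strien \cite{NS},
\begin{equation}\label{sum}
\sum_{n \geq 0} |Df^n(f(0))|^{-1/2}<\infty,
\end{equation}
which Martens and Nowicki \cite{MN} deduced from the geometry of the principal
nest.

Condition (\ref{sum}) allows the derivatives to grow only polynomially. The
finer statistical theory (\cite{KN}, \cite{Y}, \cite{BV}) asks for exponential
growth, the Collet-Eckmann condition. That this stronger condition is typical
among non-regular quadratic maps was shown in \cite{AM1}, by a long study of the
distribution of return times and derivatives in the principal nest.

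\subsection{General families}

Avila, Lyubich and de Melo \cite{ALM} carried the regular or stochastic theorem
to analytic families, by means of a quasisymmetric correspondence with the
quadratic family. Such a correspondence need not preserve null sets. For this
reason \cite{AM2} had to redo \cite{AM1} with arbitrary quasisymmetric
constants; the details occupy \cite{AM3}. Later \cite{AM4} extended the
phase-parameter relation behind \cite{AM1} to general analytic families.

The work closest to ours is that of Gao and Shen \cite{GS}. They prove that a
summable parameter at which a family is transverse is a density point of
Collet-Eckmann, polynomially recurrent parameters, and they note that this gives
a new proof of the Collet-Eckmann part of \cite{AM1}. Their argument has to
control all maps near the given one, and it rests on Shen's expansion estimates
for perturbations of summable maps \cite{S}. These are combined with an analysis
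of essential and free returns and a parameter exclusion modeled on Tsujii's
\cite{T}.

\subsection{Results and outline of the proof}

We prove Theorems A, B and C of \cite{AM2}. The main step is Theorem \ref{key}:
{\it almost every parameter which is summable and transverse is Collet-Eckmann
and polynomially recurrent.} For $C^3$ families this statement follows from
\cite{GS}. What we contribute is a direct proof, given in full in \S\ref{core}.

To show that a set of summable parameters is null, it is enough to compare
summable parameters with one another. No perturbation theory is then needed, and
no parameter set has to be constructed. We consider the increasing sequence
$$
A_n=\sum_{j=1}^n \frac{|Df^{j-1}(f(0))|}{|f^j(0)|}
$$
and proceed in three steps.
\begin{enumerate}
\item If $\ln A_n$ jumps over the same long interval $[p,q]$ for two parameters
at distance less than about $e^{-p}$, then their distance is at most about
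$e^{-q}$. By a covering argument, long jumps are rare for almost every
parameter.
\item For a single summable map, a telescoping inequality bounds the expansion
produced by all deep returns in terms of the long jumps.
\item A deep return copies the beginning of the critical orbit. So the time
needed to reach a given expansion satisfies a recursive inequality, and the
first two steps force it to grow linearly.
\end{enumerate}

Let us be explicit about what is assumed. Like \cite{AM2}, we take for granted
the results of Lyubich and of \cite{ALM} on typical combinatorics, and, for
Theorems B and C only, Tsujii's theorem. We also use \cite{MN}. These results
are stated below as Theorems \ref{alm}, \ref{mn} and \ref{tsujii}. None of them
produces exponential growth from a weaker hypothesis. No result of
\cite{AM1}--\cite{AM4}, \cite{GS} or \cite{S} is used.

Several ideas are borrowed. The quantity $A_n$, its role in distortion
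estimates and the transversality sum come from \cite{T}. Excluding parameters
with too many deep returns is the method of Benedicks and Carleson \cite{BC},
developed in \cite{T} and \cite{GS}. Bound periods defined by a summable
sequence of weights appear in \cite{BLS}, and Lemma \ref{guck} goes back to
Guckenheimer \cite{G}. The reductions in \S\ref{analytic} and \S\ref{robust}
follow \cite{AM2}, with shortened proofs. In particular, the identification of
the tangent space in Lemma \ref{typical} and the gluing of families in
\S\ref{proofB} are ideas of that paper.

\section{General definitions}

\subsection{Maps and families}

We write $I=[-1,1]$. Parameters range over the closed unit ball
$B^k \subset \R^k$, whose Lebesgue measure is normalized to be $1$.

A {\bf unimodal map} is an even $C^2$ map $f:I \to I$ whose only critical point
is $0$, with $f(-1)=-1$ and either $Df(-1)>1$, or $Df(-1)=1$ and $D^2f(-1)<0$.
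Unimodal maps form a convex set. We call $f$ {\bf $S$-unimodal} if moreover it
is $C^3$, $D^2f(0) \neq 0$, and its Schwarzian derivative
$D^3f/Df-\frac32(D^2f/Df)^2$ is negative away from $0$. We call $f$
{\bf regular} if it has a hyperbolic attracting cycle, which is an open
condition.

A {\bf family} is a map $F:B^k \times I \to I$ such that every
$f_p=F(p,\cdot)$ is unimodal; its smoothness is that of $F$. An analytic family
of $S$-unimodal maps is {\bf non-trivial} if it has a regular parameter.

\subsection{The critical orbit}

Put
$$
x_n=f^n(0), \qquad \Pi_n=Df^n(x_1), \qquad D_n=|\Pi_n| \qquad (n \geq 0).
$$
We shall consider the following conditions on $f$.
\begin{itemize}
\item {\bf Collet-Eckmann} (CE): $D_n>C\lambda^n$ for some $C>0$, $\lambda>1$
and all $n$.
\item {\bf Backwards Collet-Eckmann} (BCE): for some $C>0$ and $\lambda>1$,
$|Df^n(x)|>C\lambda^n$ whenever $n \geq 1$ and $f^n(x)=0$.
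\item {\bf Polynomial Recurrence} (P): for some $\alpha>0$, $|x_n|>n^{-\alpha}$
for all large $n$.
\item {\bf Subexponential Recurrence} (SE): for each $\alpha>0$,
$|x_n|>e^{-\alpha n}$ for all large $n$.
\item {\bf Weak Regularity} (WR):
$\displaystyle \lim_{\delta \to 0} \liminf_{n \to \infty} \frac1n
\sum_{1 \leq j \leq n,\ |x_j|<\delta} \ln |Df(x_j)|=0$.
\end{itemize}

We say that $f$ is {\bf summable} if (\ref{sum}) holds. Then $0$ is not
periodic, $D_n \to \infty$ and $\sum 1/D_n<\infty$, so that
$$
\nu_f(v)=\sum_{j \geq 0} \frac{v(x_j)}{\Pi_j}
$$
is a bounded linear functional of $v \in C^0(I)$. A family is {\bf transverse}
at $p$ if $f_p$ is summable and $\nu_{f_p}(\partial_e F(p,\cdot)) \neq 0$ for
some direction $e \in \R^k$.

\subsection{Negative Schwarzian derivative}\label{classical}

The following facts about an $S$-unimodal map $f$ are classical, see \cite{MS}.
\begin{enumerate}
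\item (Minimum Principle) If $Df^n$ does not vanish on a closed interval, then
the minimum of $|Df^n|$ on it is attained at an endpoint.
\item (Singer) A non-repelling cycle attracts $0$. In particular all cycles of a
summable map are repelling.
\item (Guckenheimer, Misiurewicz) If all cycles are repelling, then for each
$\delta>0$ there is $N$ such that $|Df^N(x)| \geq 2$ whenever
$|f^i(x)| \geq \delta$ for $0 \leq i<N$.
\item (Nowicki) CE implies BCE.
\end{enumerate}

\section{Statement of the results}

The three theorems below are those of \cite{AM2}. The first concerns analytic
families.

\begin{ThmA}
In a non-trivial $k$-parameter analytic family of $S$-unimodal maps, almost
every non-regular parameter satisfies CE and P.
\end{ThmA}

The second says that the dichotomy, with SE in place of P, nearly survives a
small perturbation. The perturbed maps need not have negative Schwarzian
derivative. For a family $F$, let $Z(F)$ be the set of $p \in B^k$ such that
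$f_p$ is neither regular, nor a map with only repelling cycles which satisfies
CE, BCE, SE and WR.

\begin{ThmB}
Let $F$ be a non-trivial $k$-parameter analytic family of $S$-unimodal maps, and
let $F^{(n)}$ be $C^2$ families converging to $F$ in the $C^2$ topology. Then
$|Z(F^{(n)})| \to 0$. In particular $|Z(F)|=0$, so almost every non-regular
parameter of $F$ satisfies WR.
\end{ThmB}

\begin{ThmC}
Let $r \in \{3,4,\dots,\infty\}$. For a residual set of $k$-parameter $C^r$
families of $S$-unimodal maps, almost every non-regular parameter satisfies CE,
BCE, SE and WR.
\end{ThmC}

\begin{rem}
A regular $S$-unimodal map satisfies WR trivially unless $0$ is periodic. In an
analytic family, $0$ is periodic either for all parameters or for a null set of
them. Apart from the first case, Theorem B thus gives WR almost everywhere.
\end{rem}

\section{Analytic families}\label{analytic}

\subsection{Hybrid classes}

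For $a>0$, let $\AAA_a$ be the affine Banach space of even, real-symmetric
holomorphic functions on the complex $a$-neighborhood of $I$, continuous up to
the boundary, with $f(\pm 1)=-1$. Let $\UUU_a \subset \AAA_a$ consist of the
$S$-unimodal maps. Every analytic family of $S$-unimodal maps lies in some
$\UUU_a$. Two such maps are in the same {\bf hybrid class} if they are
topologically conjugate and are either both non-regular, or both regular with
the same multiplier at the attracting cycle.

Suppose that $f$ is at most finitely renormalizable and that $0$ is recurrent
and not periodic. Let $q$ be the orientation reversing fixed point of the last
renormalization. The principal nest starts with $I_1=(-|q|,|q|)$, and $I_{n+1}$
is the component containing $0$ of the domain of the first return map to $I_n$.
We call $f$ {\bf simple} if, in addition, the first return of $0$ to $I_n$ lies
in $I_{n+1}$ for only finitely many $n$.

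\begin{thm}[\cite{ALM}, Theorem A and \S 9]\label{alm}
Every hybrid class in $\UUU_a$ is a real analytic submanifold of codimension
one. If a one-parameter analytic family in $\UUU_a$ is not contained in a hybrid
class, then for almost every non-regular parameter $t$, the map $f_t$ is simple
and $\partial_t F(t,\cdot)$ is not tangent to the hybrid class of $f_t$.
\end{thm}

The assertion that $f_t$ is simple rests on \cite{L2} and \cite{L3}. It is the
step from which \cite{ALM} derives the regular or stochastic theorem, by way of
the next result.

\begin{thm}[\cite{L1}, \cite{MN}]\label{mn}
A simple $S$-unimodal map is summable.
\end{thm}

More precisely, \cite{L1} shows that $|I_{n+1}|/|I_n|$ decays exponentially for
a simple map, and \S 4 of \cite{MN} shows that
$\sum (|I_{n+1}|/|I_n|)^{1/2}<\infty$ implies (\ref{sum}).

\subsection{Transverse parameters}

The following theorem is proved in \S\ref{core}, using only facts (1)--(3) of
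\S\ref{classical}.

\begin{thm}\label{key}
Let $F$ be a $C^2$ one-parameter family of $S$-unimodal maps, and let $E$ be the
set of parameters at which $F$ is transverse.
\begin{enumerate}
\item Almost every $t \in E$ satisfies CE and P.
\item If $t \in E \cap (-1,1)$ and the critical point of $f_t$ is recurrent,
then $t$ is a limit of parameters with periodic critical point.
\end{enumerate}
\end{thm}

The second part lets us recognize transversality from the hybrid classes.

\begin{lemma}\label{typical}
If a one-parameter analytic family of $S$-unimodal maps is not contained in a
hybrid class, then at almost every non-regular parameter the map is simple and
the family is transverse.
\end{lemma}

\begin{proof}
Let $t$ be as in Theorem \ref{alm}, and let $H$ be the hybrid class of $f=f_t$.
By Theorem \ref{mn}, $f$ is summable. A vector $v \in T_fH$ is the velocity at
$f$ of an analytic curve in $H$. No map on this curve has a periodic critical
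point, so $\nu_f(v)=0$ by Theorem \ref{key}(2). On the other hand $\nu_f$ does
not vanish on $T_f\AAA_a$, since $\nu_f((1-x^2)^N) \to 1$ as $N \to \infty$ by
dominated convergence. Its kernel is therefore the hyperplane $T_fH$, which does
not contain $\partial_t F(t,\cdot)$.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}

Choose a regular parameter in the interior of $B^k$, and restrict $F$ to a chord
through it. Either all parameters on the chord are regular, or the restriction
is not contained in a hybrid class. By Lemma \ref{typical} and Theorem
\ref{key}(1), almost every non-regular parameter on the chord is transverse and
satisfies CE and P. These conditions define Borel sets, so we may integrate in
polar coordinates. We obtain that {\it at almost every non-regular
$p \in B^k$, the family is transverse and $f_p$ satisfies CE and P.} \qed

\section{Robustness of the dichotomy}\label{robust}

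\subsection{Tsujii's theorem}

A $C^2$ family satisfies the {\bf Tsujii conditions} at $p$ if it is transverse
at $p$, and $f_p$ has a non-degenerate critical point, has only repelling
cycles, and satisfies CE, BCE and SE.

\begin{thm}[\cite{T}]\label{tsujii}
In a $C^2$ one-parameter family of unimodal maps, an interior parameter
satisfying the Tsujii conditions is a density point of parameters satisfying the
Tsujii conditions and WR.
\end{thm}

\begin{lemma}\label{density}
Let $F$ be a $C^2$ $k$-parameter family, and let $p$ be an interior parameter
which is regular or satisfies the Tsujii conditions. Then $Z(F)$ has density $0$
at $p$.
\end{lemma}

\begin{proof}
The regular case follows from openness. Otherwise $F$ is transverse at $p$ along
every unit vector $e$ outside a hyperplane. For such $e$, the proportion of
$\rho \in (0,r)$ with $p+\rho e \in Z(F)$ tends to $0$ with $r$, by Theorem
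\ref{tsujii}. The relative measure of $Z(F)$ in the ball of radius $r$ about $p$
is at most $k$ times the average of this proportion over $e$. It tends to $0$ by
dominated convergence.
\end{proof}

\subsection{Proof of Theorem B}\label{proofB}

Suppose that $|Z(F^{(n)})|$ does not tend to $0$. Along a subsequence, the
indicator functions of $Z(F^{(n)})$ converge weak-$*$ in $L^\infty$ to a
non-zero function $\phi \geq 0$. By \S\ref{proofA} and \S\ref{classical}, almost
every parameter of $F$ is regular or satisfies the Tsujii conditions. Choose
such an interior parameter $p$ which is a Lebesgue point of $\phi$, with
$\phi(p)>0$.

Let $Y_j=\{q: 2 \leq 4^j|q-p| \leq 3\}$. Let $\psi_j:\R^k \to [0,1]$ be smooth,
equal to $1$ on $Y_j$, and supported in $\{1<4^j|q-p|<4\}$. These supports are
disjoint. For all $j$ beyond some $j_0$, the average of $\phi$ over $Y_j$
exceeds $\phi(p)/2$, so we can choose $n_j$ with
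$$
|Z(F^{(n_j)}) \cap Y_j|>\frac{\phi(p)}{2}|Y_j|
\quad \text{and} \quad
\|\psi_j \cdot (F^{(n_j)}-F)\|_{C^2}<2^{-j}.
$$
Then $\tilde F=F+\sum_{j>j_0} \psi_j \cdot (F^{(n_j)}-F)$ is $C^2$, and it is a
family of unimodal maps by convexity. It agrees with $F$ to first order along
$\{p\} \times I$. By Lemma \ref{density}, $Z(\tilde F)$ has density $0$ at $p$.
This is impossible, because $Z(\tilde F) \cap Y_j=Z(F^{(n_j)}) \cap Y_j$. The
last assertion of the theorem is the case $F^{(n)}=F$. \qed

\subsection{Proof of Theorem C}

We first check that non-trivial analytic families are dense. Start with a $C^r$
family of $S$-unimodal maps. Adding a small positive multiple of
$(1-x^2)(2x^2-1)$, we may assume that $f_p(0)<1$ and $Df_p(-1)>1$ for all $p$.
Among even maps with $f(\pm 1)=-1$, the $S$-unimodal maps satisfying these two
inequalities form a $C^3$ open set. So we may also assume, by polynomial
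approximation, that $F$ is analytic.

Since hybrid classes have codimension one, there are arbitrarily small
$u \in T\AAA_a$ such that $f_0+u$ and $f_0$ lie in different classes. The
segment $f_0+su$, $|s| \leq 1$, contains a regular map. Indeed, if it did not,
Lemma \ref{typical} and Theorem \ref{key}(2) would give a map on it with
periodic critical point, and such a map is regular. Thus $F+su$ is non-trivial
for some $|s| \leq 1$, which proves density.

By Theorem B, for each $j \geq 1$ the set of families with $|Z(F)|<1/j$ contains
a neighborhood of every non-trivial analytic family. It therefore contains an
open and dense set. The intersection over $j$ is residual and consists of
families with $|Z(F)|=0$. \qed

\section{From summability to Collet-Eckmann and polynomial
recurrence}\label{core}

We now prove Theorem \ref{key}. Fix $F$ as in its statement. Choose $K \geq 2$
which bounds the first and second partial derivatives of $F$ and satisfies
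$$
|x|/K \leq |Df_t(x)| \leq K|x| \qquad (t \in B^1,\ x \in I).
$$
For a summable parameter $t$, put
$$
a_j=\frac{D_{j-1}}{|x_j|}, \qquad A_n=\sum_{j=1}^n a_j, \qquad
\nu_n=\sum_{j=0}^n \frac{\partial_t F(t,x_j)}{\Pi_j}.
$$
We write $x_j(s)$, $D_j(s)$, $A_n(s)$ for these quantities at another parameter
$s$. Note that $A_n \geq 1$ for $n \geq 1$, and that $D_j=D_{j-1}|Df_t(x_j)|$
gives
\begin{equation}\label{aj}
a_j/K \leq D_{j-1}^2/D_j \leq Ka_j.
\end{equation}

\subsection{Distortion}

One estimate will serve in both the phase space and the parameter space.

\begin{lemma}\label{dist}
For each $M \geq 1$ there is $c \in (0,1)$ with the following property. Let $t$
be summable with $\sum_{j \geq 0} 1/D_j \leq M$, and let $n \geq 1$. Let
$s \in B^1$, $y_0 \in I$ and $y_j=f_s^j(y_0)$, and assume that
$h=|s-t|+y_0^2 \leq c/A_n$. Then
\begin{enumerate}
\item $|y_j/x_j|$ and $|Df_s^j(y_1)|/D_j$ lie in $[1/2,2]$ for $1 \leq j \leq n$;
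\item if $y_0=0$, then
$|y_{n+1}-x_{n+1}-(s-t)\Pi_n\nu_n| \leq |s-t|D_n/(2M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_j=y_j-x_j$. By Taylor's formula,
$$
|\Delta_{j+1}-Df_t(x_j)\Delta_j-(s-t)\partial_tF(t,x_j)| \leq K(\Delta_j^2+h^2).
$$
Divide by $\Pi_j$ and sum over $0 \leq j \leq i$. As $Df_t(x_0)=0$, the sum
telescopes:
\begin{equation}\label{tel}
\left|\frac{\Delta_{i+1}}{\Pi_i}-(s-t)\nu_i\right| \leq
Ky_0^2+KMh^2+K\sum_{j=1}^i \frac{\Delta_j^2}{D_j}.
\end{equation}
Let $K_1=KM+1$. We claim that $|\Delta_j| \leq K_1hD_{j-1}$ for
$1 \leq j \leq n+1$. Suppose that this holds for $1 \leq j \leq i$, where
$0 \leq i \leq n$. By (\ref{aj}), the right side of (\ref{tel}) is at most
$$
Ky_0^2+(KM+K^2K_1^2)h^2A_n \leq Ky_0^2+\frac{h}{2M},
$$
provided $c$ is small. Since $|\nu_i| \leq KM$, the claim follows for $j=i+1$.
The case $i=n$ also gives (2).

By the claim, $\sum_{j=1}^n |y_j/x_j-1| \leq K_1hA_n$. Using also
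$1 \leq MD_{j-1}$, we get
$$
\sum_{j=1}^n \left|\frac{Df_s(y_j)}{Df_t(x_j)}-1\right| \leq
K^2\sum_{j=1}^n \frac{|\Delta_j|+h}{|x_j|} \leq K^2(K_1+M)hA_n.
$$
For small $c$ both sums are at most $1/2$, and (1) follows.
\end{proof}

\subsection{The statistical argument}

Let $0 \leq p<q$ be integers. We call $[p,q]$ a {\bf gap} of the summable
parameter $t$ if
$$
A_n \leq e^p \quad \text{and} \quad A_{n+1} \geq e^q \qquad
\text{for some } n \geq 1.
$$
In that case $a_{n+1} \geq e^q/2$, that is,
\begin{equation}\label{close}
|x_{n+1}| \leq 2e^{-q}D_n.
\end{equation}

Let $E_M$ be the set of $t \in E$ such that $\sum 1/D_j \leq M$, and
$|\nu_n| \geq 1/M$ for every $n \geq 1$ with $A_{n+1} \geq M$. For $t \in E$ the
sequence $\nu_n$ has a non-zero limit, so $E=\bigcup_{M=1}^\infty E_M$.

\begin{lemma}\label{sep}
Let $c$ be the constant of Lemma \ref{dist}, and let $[p,q]$ be a gap of
$t \in E_M$ with $q-p \geq \ln(8M/c)$.
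\begin{enumerate}
\item If $[p,q]$ is also a gap of $s \in E_M$ and $|s-t| \leq ce^{-p}$, then
$|s-t| \leq 12Me^{-q}$.
\item If $[t-ce^{-p},t+ce^{-p}]$ is contained in $B^1$, then it contains a
parameter with periodic critical point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the time at which the gap occurs for $t$. Then $|\nu_n| \geq 1/M$. By
Lemma \ref{dist}(2), if $|s-t| \leq ce^{-p}$ then $x_{n+1}(s)-x_{n+1}$ has the
sign of $(s-t)\Pi_n\nu_n$, and
\begin{equation}\label{move}
|x_{n+1}(s)-x_{n+1}| \geq |s-t|D_n/(2M).
\end{equation}
At $s=t \pm ce^{-p}$ this exceeds the bound (\ref{close}). So $x_{n+1}(s)$
changes sign, which proves (2).

For (1), let $n'$ be the time at which the gap occurs for $s$. Lemma
\ref{dist}(1) gives $A_n(s) \leq 4A_n<e^q$, so $n \leq n'$. By symmetry $n=n'$.
The same lemma gives $D_n(s) \leq 2D_n$. Applying (\ref{close}) to both
parameters, we find $|x_{n+1}(s)-x_{n+1}| \leq 6e^{-q}D_n$. Now compare with
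(\ref{move}).
\end{proof}

\begin{prop}\label{rare}
Almost every $t \in E$ has the following two properties.
\begin{enumerate}
\item If $p$ is large, every gap $[p,q]$ satisfies $q-p<2\ln p$.
\item For each $\epsilon>0$ there is $L$ such that, for all large integers $R$,
every collection of gaps in $[0,R]$ with disjoint interiors and lengths at least
$L$ has total length at most $\epsilon R$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $M$, and consider only intervals $[p,q]$ of length at least $\ln(8M/c)$. By
Lemma \ref{sep}(1), there is $C_1=C_1(K,M)$ such that, within any interval of
length $e^{-p}$, the points of $E_M$ having the gap $[p,q]$ can be covered by
$C_1$ intervals of length $e^{-q}$.

Let $p_1<q_1 \leq p_2<\dots \leq p_r<q_r$. We can cover $B^1$ by at most
$3e^{p_1}$ intervals of length $e^{-p_1}$, and any interval of length $e^{-q_i}$
by at most $3e^{p_{i+1}-q_i}$ intervals of length $e^{-p_{i+1}}$. Alternating
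these coverings with the previous one, we get
\begin{equation}\label{prod}
|\{t \in E_M: \text{every } [p_i,q_i] \text{ is a gap of } t\}| \leq
\prod_{i=1}^r 3C_1e^{-(q_i-p_i)}.
\end{equation}

In particular, $[p,p+\lceil 2\ln p \rceil]$ is a gap on a set of measure
$O(p^{-2})$. Since integer subintervals of gaps are gaps, (1) follows from the
Borel-Cantelli Lemma.

A collection as in (2) is specified by assigning to each
$p \in \{0,\dots,R-1\}$ either nothing or a length $l \geq L$. Sum (\ref{prod})
over the collections of total length greater than $\epsilon R$. The result is at
most
$$
e^{-\epsilon R/2}\Big(1+3C_1\sum_{l \geq L} e^{-l/2}\Big)^R \leq e^{-\epsilon R/4},
$$
if $L$ is large in terms of $\epsilon$ and $M$. Apply the Borel-Cantelli Lemma
again, for $\epsilon=1,1/2,1/3,\dots$
\end{proof}

No further parameters will be discarded. From now on we fix $t \in E$, write
$f=f_t$, and allow constants to depend on $f$. Recall that all cycles of $f$ are
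repelling.

\subsection{Derivatives}

\begin{lemma}\label{guck}
Let $n \geq 1$. If $f^i(x) \neq 0$ and $|f^n(x)| \leq |f^i(x)|$ for
$0 \leq i<n$, then $|Df^n(x)|>1$.
\end{lemma}

\begin{proof}
Cut the orbit at the first $i \geq 1$ with $|f^i(x)| \leq |x|$. By induction on
$n$, it suffices to treat the case where this $i$ equals $n$.

If $|f^n(y)|=|y|$, then one of $\pm y$ is fixed by $f^n$, so $|Df^n(y)|>1$. We
may thus assume that $x$ belongs to
$$
U=\{y \in I: |f^n(y)|<|y|<|f^i(y)| \text{ for } 0<i<n\}.
$$
This is an open subset of $(-1,1)$ on which $Df^n \neq 0$. Let $y$ be an
endpoint of the component of $U$ containing $x$. The weak inequalities hold at
$y$, and $|f^i(y)|=|y|$ for some $1 \leq i \leq n$. Hence the sequence
$|f^j(y)|$ has period $i$ and is never smaller than $|y|$. It follows that
$|f^n(y)|=|y|$, so $|Df^n(y)|>1$. The Minimum Principle completes the proof.
\end{proof}

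Next we attach to each point a piece of orbit along which it is expanded.

\begin{lemma}\label{induce}
There are $\gamma,\delta \in (0,1)$, $C \geq 1$, and a function
$m:I \setminus \{0\} \to \{1,2,\dots\}$, bounded outside each neighborhood of
$0$ and tending to $\infty$ at $0$, with the following properties. Write
$m=m(x)$ and $g(x)=\ln |Df^m(x)|$. Then
\begin{enumerate}
\item $g(x) \geq \gamma$, and $5g(x) \geq \ln D_m \geq 1$ if $|x|<\delta$;
\item $\sum_{i=0}^{m-1} |Df^i(x)|/|f^i(x)| \leq C/|x|$;
\item $|Df^i(x)| \geq |x|/C$ for $0 \leq i \leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Points near $0$.} Let $c$ be given by Lemma \ref{dist} for
$M=\sum 1/D_j$, and let $\eta=c/\sum_{j \geq 1} D_j^{-1/2}$. Define $m(x)$ as
the least $m \geq 1$ such that
\begin{equation}\label{bind}
x^2a_m>\eta D_m^{-1/2}.
\end{equation}
It exists because $a_m \geq D_{m-1} \to \infty$. It is non-increasing in $|x|$
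and tends to $\infty$ as $x \to 0$, so we may assume $m \geq 2$.

By minimality, $x^2A_{m-1} \leq c$. Lemma \ref{dist}(1), with $s=t$ and $y_0=x$,
gives $|f^i(x)| \geq |x_i|/2$ for $1 \leq i<m$, and
$$
|x|D_{i-1}/(2K) \leq |Df^i(x)| \leq 2K|x|D_{i-1} \qquad (1 \leq i \leq m).
$$
This proves (3), since $\inf D_i>0$. It also proves (2), since the sum is at most
$1/|x|+4K|x|A_{m-1} \leq (1+4K)/|x|$. Finally (\ref{aj}) and (\ref{bind}) give
$x^2D_{m-1}^2 \geq \eta D_m^{1/2}/K$, so $|Df^m(x)|$ is at least a constant
times $D_m^{1/4}$. As $D_m \to \infty$, we can fix $\delta$ so that (1) holds
for $|x|<\delta$, with any $\gamma \leq 1/5$.

{\it Points with $|x| \geq \delta$.} Let $N$ be given by \S\ref{classical}(3).
Let $m(x)$ be the least $i \in [1,N]$ with $|f^i(x)|<\delta$, or $N$ if there is
none. Then (2) and (3) hold for large $C$. If $m(x)=N$, then
$g(x) \geq \ln 2$. If $m=m(x)<N$, then $x$ lies in the compact set
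$$
\{y: |f^m(y)| \leq \delta \leq |f^i(y)| \text{ for } 0 \leq i<m\},
$$
on which $|Df^m|>1$ by Lemma \ref{guck}. So (1) holds for small $\gamma$.
\end{proof}

By (1), $g(x) \to \infty$ as $x \to 0$. The last term of the sum in (2), and the
combination of (2) with (3), give respectively
\begin{equation}\label{conseq}
g(x) \leq -\ln |x|+\ln(CK), \qquad
|f^i(x)| \geq x^2/C^2 \quad (0 \leq i<m(x)).
\end{equation}

\subsection{Deep returns}

We cut the critical orbit into the pieces just constructed. Let $n_0=1$, and for
$k \geq 0$ put
$$
m_k=m(x_{n_k}), \qquad n_{k+1}=n_k+m_k, \qquad
g_k=g(x_{n_k}), \qquad d_k=-\ln |x_{n_k}|.
$$
Thus $d_k$ is the depth at which the $k$-th piece starts, and $g_k$ is its
logarithmic expansion. Put also
$$
G_k=\sum_{i<k} g_i=\ln D_{n_k-1}, \qquad
S_k=\sum_{i \leq k} e^{G_i+d_i}, \qquad
J_k=\ln \frac{S_k}{S_{k-1}} \quad (k \geq 1).
$$
We have $G_k \geq \gamma k$ and $e^{G_i+d_i}=a_{n_i}$. Hence $A_{n_k} \geq S_k$,
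while Lemma \ref{induce}(2) gives $A_{n_k-1} \leq CS_{k-1}$. So if
$J_k>\ln C+2$, then
\begin{equation}\label{gapk}
\big[\lceil \ln(CS_{k-1}) \rceil, \lfloor \ln S_k \rfloor\big]
\text{ is a gap of length at least } J_k-\ln C-2.
\end{equation}
For different $k$ these gaps have disjoint interiors.

The next lemma bounds the contribution of deep returns by that of large jumps
$J_k$. The idea is to follow the excess of $\ln S_{k-1}$ over $G_k$. Once this
excess is large, each step lowers it by at least $g_k/2$, unless a large jump
occurs.

\begin{lemma}\label{drift}
Let $L>0$ and $\Sigma_k=\sum_{1 \leq i \leq k,\ J_i>L} J_i$. For every
sufficiently large $Q$ and all $k \geq 1$,
$$
d_k \leq \ln S_k-G_k \leq Q+\Sigma_k
\qquad \text{and} \qquad
\sum_{i \leq k,\ d_i \geq Q} g_i \leq 2(Q+\Sigma_k).
$$
\end{lemma}

\begin{proof}
Let $\hat J_k=J_k$ if $J_k>L$, and $\hat J_k=0$ otherwise. Choose $d^*$ so that
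$d_k \geq d^*$ implies $g_k \geq 2L$. Then choose $b^* \geq 0$ with
$e^{d^*-b^*} \leq \gamma/2$. For $k \geq 1$ set
$$
b_k=\ln S_{k-1}-G_k, \qquad V_k=\max\{b_k,b^*\}.
$$
Then
$$
\ln S_k-G_k=\ln(e^{b_k}+e^{d_k}) \leq V_k+\ln(1+e^{d_k-V_k}).
$$
The last term is at most $\ln(1+e^{d_k-b_k})=J_k \leq L+\hat J_k$. If $d_k<d^*$
it is also at most $\gamma/2 \leq g_k/2$, and if $d_k \geq d^*$ then
$L \leq g_k/2$. In both cases,
\begin{equation}\label{step}
d_k \leq \ln S_k-G_k \leq V_k+\hat J_k+\min\{L,g_k/2\}.
\end{equation}
Subtracting $g_k$, we obtain $b_{k+1} \leq V_k+\hat J_k-g_k/2$.

Let $Q>\max\{d_0,V_1+L\}$ be so large that $d_k \geq Q$ implies
$b^*+L+g_k/2 \leq d_k$. This is possible by (\ref{conseq}). When $d_k \geq Q$,
(\ref{step}) then gives $b^* \leq V_k+\hat J_k-g_k/2$ as well. Since
$b^* \leq V_k$ in any case,
$$
V_{k+1} \leq V_k+\hat J_k-
\begin{cases}
g_k/2 & \text{if } d_k \geq Q,\\
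0 & \text{otherwise.}
\end{cases}
$$
Summing, we find
$$
V_{k+1}+\frac12 \sum_{i \leq k,\ d_i \geq Q} g_i \leq V_1+\Sigma_k.
$$
As $V_{k+1} \geq 0$, this gives the second assertion. It also gives
$V_k+\hat J_k \leq V_1+\Sigma_k$, and the first assertion follows from
(\ref{step}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(2)]
If the $J_k$ were bounded, we could choose $L$ with $\Sigma_k \equiv 0$. Then
the $d_k$ would be bounded, and by (\ref{conseq}) the critical point would not
be recurrent. So the $J_k$ are unbounded. By (\ref{gapk}), $t$ has gaps $[p,q]$
with $p$ and $q-p$ both arbitrarily large, and Lemma \ref{sep}(2) applies.
\end{proof}

\subsection{Collet-Eckmann}

Assume from now on that $t$ has the two properties of Proposition \ref{rare}.
Let $L_0$ be given by the second one for $\epsilon=1/500$. Apply Lemma
\ref{drift} with $L=2\max\{L_0,\ln C+2\}$ and with $Q>-\ln \delta$.

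By (\ref{gapk}), each $J_i>L$ with $i \leq k$ gives a gap in
$[0,\lfloor \ln S_k \rfloor]$ of length at least $J_i/2$. Hence, for large $k$,
we have $\Sigma_k \leq 2\epsilon \ln S_k$ and
$Q+\Sigma_k \leq 3\epsilon \ln S_k$. Lemma \ref{drift} now shows that, for large
$k$,
\begin{equation}\label{small}
\ln S_k \leq 2G_k, \qquad d_k \leq \frac{G_k}{40}, \qquad
\sum_{i \leq k,\ d_i \geq Q} g_i \leq \frac{G_k}{40}.
\end{equation}
In particular $G_{k+1} \leq 2G_k$ for large $k$, by (\ref{conseq}). Moreover
Lemma \ref{induce}(3) gives $D_n \geq e^{G_k-d_k}/C$ for $n_k \leq n<n_{k+1}$.
As $G_k$ increases, it follows that, for large $k$,
\begin{equation}\label{after}
\ln D_n>G_k/2 \qquad \text{for all } n \geq n_k.
\end{equation}

For $\rho \geq 1$, let
$$
T(\rho)=\max\{n \geq 0: \ln D_n \leq \rho\},
$$
which is finite because $D_n \to \infty$. We shall bound $T$ by a linear
function. If $d_i<Q$, then $m_i$ is at most some constant $m^*$. If
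$d_i \geq Q$, then $5g_i \geq 1$ and $m_i \leq T(5g_i)$, by Lemma
\ref{induce}(1).

Let $\rho \geq \rho_0$, where $\rho_0 \geq 2$ is large, and let $k$ be least
with $G_k \geq 2\rho$. Then $G_k \leq 4\rho$, so $k \leq 4\rho/\gamma$. By
(\ref{after}), $T(\rho) \leq n_k-1=\sum_{i<k} m_i$. Together with (\ref{small}),
this gives
$$
T(\rho) \leq \frac{4m^*}{\gamma}\rho+\sum_{i<k,\ d_i \geq Q} T(5g_i),
\qquad \text{where} \qquad
\sum_{i<k,\ d_i \geq Q} 5g_i \leq \frac{\rho}{2}.
$$
Let $\Theta=\max\{T(\rho_0),8m^*/\gamma\}$. The inequality
$T(\rho) \leq \Theta\rho$ holds on $[1,\rho_0]$. By the last display, if it holds
on $[1,2^j\rho_0]$ then it holds on $[1,2^{j+1}\rho_0]$. So it holds for all
$\rho \geq 1$. Taking $\rho=\ln D_n$, we get
\begin{equation}\label{ce}
\ln D_n \geq n/\Theta \qquad \text{whenever } \ln D_n \geq 1.
\end{equation}
This covers all large $n$, so $f$ satisfies CE.

\subsection{Recurrence}

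We first observe that $g_k \geq \theta d_k$ for some $\theta \in (0,1)$ and all
$k$. If $|x_{n_k}| \geq \delta$, this follows from $g_k \geq \gamma$. Otherwise
$g_k \geq m_k/(5\Theta)$ by Lemma \ref{induce}(1) and (\ref{ce}), while
$1 \leq e^{g_k} \leq K^{m_k}e^{-d_k}$ shows that $m_k \geq d_k/\ln K$.

Call $k \geq 1$ a record if $d_k \geq d_i$ for all $i<k$. For such $k$ and $i$,
$$
G_i+d_i=G_{i+1}+d_i-g_i \leq G_k-\gamma(k-1-i)+(1-\theta)d_k.
$$
Summing a geometric series gives
$\ln S_{k-1} \leq G_k+(1-\theta)d_k+O(1)$. Since $\ln S_k \geq G_k+d_k$, we
conclude that $J_k \geq \theta d_k-O(1)$ at every record.

On the other hand $\ln S_k \leq 2G_k \leq 2n_k\ln K$ for large $k$. So
(\ref{gapk}) and Proposition \ref{rare}(1) give $J_k \leq 2\ln n_k+O(1)$.
Therefore
$$
d_k \leq \frac{2}{\theta}\ln n_k+O(1)
$$
at every record. The same bound then holds for every $k$, by comparison with the
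last record before it, or with $d_0$ if there is none.

Finally, for $n_k \leq n<n_{k+1}$, (\ref{conseq}) gives
$|x_n| \geq e^{-2d_k}/C^2$, which is at least a constant times $n^{-4/\theta}$.
Thus $f$ satisfies P, and the proof of Theorem \ref{key} is complete. \qed

\end{document}
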